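\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sr}{\mathscr{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ch}{\mathrm{ch}}
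\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\length}{\mathrm{length}\,}

\begin{document}

\title{Pfaffian representations of rational surfaces with multiple base points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sr\subset\PP^3$ be a surface of degree $d$ with a birational parameterization of total degree $D$. We prove that the implicit equation of $\Sr$ is the Pfaffian of a skew-symmetric $2d\times 2d$ matrix of linear forms as soon as $d\geq 4D\log_2D+2D+8\tau$. Here $\tau$ is the number of infinitely near base points that are not local complete intersections. The multiplicities and the positions of the base points are arbitrary, and the formula has no denominator, power or extraneous factor. Under the same inequality we obtain Ulrich bundles of rank two on blow-ups of the plane, with no non-speciality assumption on the polarization.
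\end{abstract}

\section{Introduction}\label{sec:intro}

Writing the equation of a parameterized surface in terms of a single square matrix is one of the oldest problems of elimination theory. We work over $\CC$ and consider a rational map
$$\phi=(f_0:f_1:f_2:f_3):X_0\dashrightarrow\Sr\subset\PP^3$$
onto a surface $\Sr$ of degree $d$ and equation $F=0$, where the forms $f_i$ have no common factor. Either $X_0=\PP^2$ and the $f_i$ have degree $D$, or $X_0=\PP^1\times\PP^1$ and they have bidegree $(m,n)$, in which case we set $D=m+n$. The difficulty of the problem comes from the base points of $\phi$.

\medskip

To deal with base points, Sederberg and Chen \cite{SC95} proposed to fill a matrix with \emph{moving planes} and \emph{moving quadrics}, that is, with linear and quadratic relations among the $f_i$. Their method was justified in \cite{CGZ00} for maps without base points. It was extended in \cite{BCD03,AHW05} to base points that are local complete intersections (l.c.i.), under further hypotheses. For tensor product surfaces with l.c.i.\ base points, Bus\'e and Chen \cite{BC} express $F$ as a ratio of two determinants and characterize when the denominator disappears. The l.c.i.\ hypothesis excludes many simple situations, for instance a double point at which the initial forms of the $f_i$ span all binary quadrics. Chen and Wang \cite{CW26} recently treated arbitrary base points. They obtain $F$ as the greatest common divisor of the maximal minors of a matrix, which is shown to be square under additional vanishing conditions on syzygies.

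In this paper we obtain an exact formula beyond the l.c.i.\ case by replacing the determinant with a Pfaffian. The only hypothesis is numerical. To state it, blow up a base point at which the base ideal is not l.c.i., remove the exceptional curve from the linear system as many times as possible, and repeat until all the remaining base points are l.c.i. Let $\tau$ be the number of centers in this process that are infinitely near to an earlier one. Thus $\tau=0$ if each base point is either l.c.i.\ or \emph{ordinary}, meaning that one blow-up resolves it.

\begin{thm}\label{thm:intro1}
Assume that $\phi$ is generically injective and that
$$d\geq 4D\log_2D+2D+8\tau .$$
Then $F=\Pf(\MM)$ for a skew-symmetric matrix $\MM$ of size $2d$ whose entries are linear forms.
\end{thm}

The degree $d$ can be as large as $D^2$, or $2mn$. When $\tau=0$, the theorem therefore allows the base points to absorb all of this quantity except for a term of order $D\log D$. Nothing is assumed on their multiplicities, on their positions, or on the syzygies of the $f_i$. For comparison, a general surface of degree at least $16$ is not a linear Pfaffian \cite{Bea00}, and a rational surface need not be a linear determinant, already in degree three \cite{BL98}.

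\medskip

Theorem \ref{thm:intro1} is closely related to a question on vector bundles. A bundle $\Ec$ on a surface $X$ with a very ample divisor $H$ is \emph{Ulrich} if $\Ec(-H)$ and $\Ec(-2H)$ have no cohomology. It is a \emph{special} Ulrich bundle if moreover it has rank two and determinant $K_X+3H$. Such a bundle gives a Pfaffian formula for the Chow form of $X$ \cite{ES03}.

On rational surfaces, Casnati \cite{Cas17} constructed special Ulrich bundles when $H^1(X,H)=0$. Anghel and Chindea \cite{AC26} showed that this hypothesis cannot be removed from his construction. Coskun and Huizenga \cite{CH20} obtained Ulrich bundles of rank two for all sufficiently large multiples of a given polarization. Without restriction on the rank, Ulrich bundles exist on surfaces in positive characteristic \cite{Pin26}, but they may fail to exist on complex surfaces \cite{Ang26}. The next result applies to polarizations for which $h^1(X,H)$ is large (see Example \ref{ex:ci}).

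\begin{thm}\label{thm:intro2}
Let $X$ be the blow-up of $\PP^2$ at finitely many points in arbitrary position, $\tau$ of which are infinitely near. Let $H$ be a very ample divisor on $X$, and let $D$ be its degree on the pull-back of a line. If $H^2\geq 4D\log_2D+2D+8\tau$, then $(X,H)$ carries a special Ulrich bundle of rank two.
\end{thm}

Both theorems follow from the existence of a rank two bundle with determinant $K_X+H$ and no cohomology. As in \cite{CH16}, we look for it in an irreducible stack of prioritary sheaves \cite{Wal98}. The obstacle is that the base points are fixed and may be very special, so they cannot be moved or specialized. After pushing forward along a ruling, the problem resembles Raynaud's question on the cohomology of a general twist of a fixed bundle on a curve, whose answer is negative in general \cite{Ray82}. We first show that the possible failure is only logarithmic in the rank. We then remove it by elementary modifications along fibers.

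We do not know whether every rational surface in $\PP^3$ is a linear Pfaffian. Our inequality forces $D\geq 19$, and our results are existence statements: we give no efficient algorithm to compute $\MM$.

\medskip

The paper is organized as follows. Section \ref{sec:prem} reduces the problem to bundles without cohomology and introduces generic bundles on a ruled surface. In Section \ref{sec:modif} we show that it suffices to find one bundle whose $h^1$ is small compared with its Euler characteristic (Proposition \ref{prop:erosion}). Section \ref{sec:log} constructs such a bundle (Proposition \ref{prop:bound}). In Section \ref{sec:formula} we prove the two theorems, the first in a sharper form, and give examples.

\section{Preliminaries on Pfaffians and rank two bundles}\label{sec:prem}

A sheaf is called \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

\subsection{Pfaffians}
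The following statement is the standard use of self-duality in rank two \cite{Bea00,ES03}, adapted to the presence of l.c.i.\ base points.

\begin{prop}\label{prop:pf}
Let $X$ be a smooth projective surface and $H$ a divisor on $X$. Let $\phi:X\dashrightarrow\Sr\subset\PP^s$ be a generically finite map given by sections of $H$ whose base scheme is finite and l.c.i. Assume that $X$ carries an acyclic rank two bundle $E$ with determinant $K_X+H$. Let $\pi:\Gamma\to X$ be the blow-up of the base ideal and $\psi:\Gamma\to\Sr$ the induced morphism. Then $\Fc=(\psi_*\pi^*E)(1)$ is an Ulrich sheaf on $\Sr$.

If $s=3$, then $F^{\deg(\phi)}$ is the Pfaffian of a skew-symmetric matrix of linear forms of size $2\deg(\phi)\deg(\Sr)$.
\end{prop}

\begin{proof}
Let $\Ic$ be the base ideal. Locally over $X$, the integral surface $\Gamma$ is a hypersurface of relative degree one in $X\times\PP^1$. Hence $\Gamma$ is Gorenstein, $R\pi_*\Oc_\Gamma=\Oc_X$, and $\omega_\Gamma=\pi^*\omega_X\otimes(\Ic\Oc_\Gamma)^{-1}$. Put $\Ec=\pi^*E$ and $\Oc_\Gamma(1)=\psi^*\Oc(1)=\pi^*\Oc(H)\otimes\Ic\Oc_\Gamma$. Then $\Ec$ is acyclic and $\det\Ec=\omega_\Gamma(1)$. So $\Ec(-1)\simeq\Ec^\vee\otimes\omega_\Gamma$ is acyclic too, by Serre duality.

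It follows that $\Ec$ is acyclic on a general curve $Q\in|\Oc_\Gamma(1)|$, whence $H^1(\Ec(j)|_Q)=0$ for $j\geq0$. By induction $H^1(\Ec(j))=0$ for all $j\geq 0$, and taking $j\gg0$ gives $R^1\psi_*\Ec=0$. Therefore $\Fc(-1)$ and $\Fc(-2)$ are acyclic, so $\Fc$ is Ulrich.

Let $s=3$. By \cite[Proposition 2.1]{ES03}, the minimal resolution of $\Fc$ is given by a square matrix of linear forms. Its determinant is $F^{2\deg(\phi)}$, since $\Fc$ has rank $2\deg(\phi)$ on $\Sr$. As $R^1\psi_*\Ec=0$, Grothendieck duality shows that the exterior product followed by the trace is a skew-symmetric form
$$\Fc\otimes\Fc\to\omega_\Sr(3)=\Oc_\Sr(d-1)$$
that identifies $\Fc$ with $\mathcal{H}om(\Fc,\Oc_\Sr(d-1))$. By \cite[Theorem B]{Bea00}, a torsion-free arithmetically Cohen--Macaulay sheaf on an integral hypersurface with such a form has a skew-symmetric minimal resolution.
\end{proof}

\subsection{Ruled surfaces}
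Let $X$ be obtained from a Hirzebruch surface by $r$ successive blow-ups, and let $p:X\to\PP^1$ be the induced ruling. We write $K$ for the canonical class, $C_t=p^{-1}(t)$, and $C$ for a general fiber or its class. Thus $K^2=8-r$ and $K\cdot C=-2$. A curve is \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise. If $b_t$ is the number of blow-ups performed over $t$, we set
$$\tau=\sum_{t}\max(b_t-1,0).$$

\subsection*{Assumption}
From here to Theorem \ref{thm:acyclic}, $H$ is a nef divisor on $X$ such that $H^2>0$ and
$$N:=H\cdot C=2a+2$$
is even, with $a\geq0$. We set $k=\lfloor\log_2N\rfloor\geq 1$.

\medskip

Let $E$ be a rank two bundle with determinant $K+H$. The Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
4\chi(E)=H^2+r-\bigl(4c_2(E)-c_1(E)^2\bigr),\qquad \ch(E)\,\mathrm{td}(X)=2+H+\chi(E).
\end{equation}
In particular $\chi(E(L))=\chi(E)+H\cdot L+L^2$ for any divisor $L$.

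\subsection{Generic bundles}
For an integer $\chi$, let $\Pc_\chi$ be the stack of rank two bundles $E$ such that
$$\det E=\Oc(K+H),\qquad\chi(E)=\chi,\qquad E|_C\simeq\Oc_C(a)^2\ \text{ for a general fiber } C.$$
Serre duality and restriction to $C$ show that such a bundle satisfies $H^2(E)=0$ and
\begin{equation}\label{eq:prior}
H^2(\End E\,(-L))=0\quad\text{whenever } L\cdot C\leq1 .
\end{equation}
In particular $\mathrm{Ext}^2(E,E(-C))=0$, which means that $E$ is \emph{prioritary}. By Walter's theorem \cite[Proposition 2]{Wal98}, the prioritary sheaves of given rank $\geq 2$ and given Chern classes form a smooth irreducible stack. Hence its open substack $\Pc_\chi$ is smooth and irreducible, if it is not empty.

\begin{definition}
We denote by $E_\chi$ a very general member of $\Pc_\chi$. By semicontinuity, and because $\mathrm{Pic}(X)$ is countable, $E_\chi$ minimizes $h^0(E(L))$ on $\Pc_\chi$ for all divisors $L$ at once.
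\end{definition}

The function $h^0(E(L))$ is constant near $E_\chi$ on the smooth base of a versal deformation. So every section extends to every first order deformation, that is,
\begin{equation}\label{eq:petri}
H^1(\End E_\chi)\otimes H^0(E_\chi(L))\longrightarrow H^1(E_\chi(L))\quad\text{is the zero map.}
\end{equation}

\section{Elementary modifications along fibers}\label{sec:modif}

In this section we compare $E_\chi$ with $E_{\chi-1}$. We will see that $h^0$ usually drops by at least two, so that $h^1$ drops as well. The exceptions come from fixed curves, and the first lemma serves to control them.

\begin{lem}\label{lem:fixed}
If $Z$ is an effective divisor with $Z\cdot C\leq a$, then $\chi(p_*E_\chi(-Z))\leq\chi$.
\end{lem}

\begin{proof}
Write $E=E_\chi$, and choose $j$ such that $p_*E(-Z+jC)$ is globally generated. Let $B$ be the largest effective divisor along which all the sections of $E(-Z+jC)$ vanish. It is vertical, and $p_*E(-Z')=p_*E(-Z)$ for $Z'=Z+B$.

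The sections of $G=E(-Z'+jC)$ have finitely many common zeros. Hence the map $\End E\otimes H^0(G)\to G$ is onto outside a finite set, and it induces a surjection on $R^1p_*$. These higher direct images have finite length. By the Leray spectral sequence, the composite
$$H^1(\End E)\otimes H^0(G)\longrightarrow H^1(G)\longrightarrow H^0(R^1p_*G)$$
is therefore onto. It is zero by \eqref{eq:petri}, so $R^1p_*G=0$ and
$$\chi(p_*E(-Z))=\chi(E(-Z'))=\chi+Z'^2-H\cdot Z'.$$

Suppose that $Z'^2>H\cdot Z'$. Then $(H-2Z')^2>H^2$ and $(H-2Z')\cdot C>0$, so $H-2Z'$ lies in the positive cone. The Hodge index theorem gives $(H-2Z')\cdot H>H^2$. This is impossible because $H$ is nef and $Z'$ is effective.
\end{proof}

We now describe the modifications. Let $E=E_\chi$, let $C$ be a general fiber, and let $\lambda:E|_C\to\Oc_C(a)$ be a general surjection. Set
$$E^+=\ker\bigl(E\xrightarrow{\ \lambda\ }\Oc_C(a)\bigr)\otimes\Oc(C),\qquad\text{so that}\qquad E\subset E^+\subset E(C).$$
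The bundle $E^+|_C$ is an extension of $\Oc_C(a)$ by $\Oc_C(a)$, hence it splits. We can thus choose an isomorphism $(\ell,\ell'):E^+|_C\to\Oc_C(a)^2$ such that $\ker(\ell)=E$ and $\ell'|_E=\lambda$. Given a basis $z,z'$ of $H^0(\Oc_C(1))$ and $\varepsilon\in\CC^*$, define
$$E'=\ker\bigl(z\ell+\varepsilon z'\ell':E^+\to\Oc_C(a+1)\bigr),\qquad E''=\ker\bigl(\ell':E^+\to\Oc_C(a)\bigr).$$
Both maps are surjective, so $E'\in\Pc_{\chi-1}$ and $E''\in\Pc_\chi$. In particular $\Pc_{\chi-1}$ is not empty.

\begin{lem}\label{lem:drop}
Let $L$ be a divisor. The following properties hold:
\begin{itemize}
\item[i)] $h^0(E_{\chi-1}(L))\leq\max\{h^0(E_\chi(L))-1,\,0\}$.
\item[ii)] Assume that $H^0(E_\chi(L-C))\neq0$, that $H^1(p_*E_\chi(L))\neq0$, and that the sections of $E_\chi(L)$ do not all vanish on some horizontal curve. Then $h^0(E_{\chi-1}(L))\leq h^0(E_\chi(L))-2$.
\end{itemize}
\end{lem}

\begin{proof}
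Put $b=a+L\cdot C$. We may assume $b\geq0$, since otherwise there are no sections. Write $S_j=H^0(\Oc_C(j))$, and consider the subspaces of $S_b$
$$T=\ell\bigl(H^0(E^+(L))\bigr),\qquad U=\lambda\bigl(H^0(E(L))\bigr).$$
We have $h^0(E(L))=h^0(E^+(L))-\dim T$. Take a basis of $H^0(E^+(L))$ that extends a basis of $H^0(E(L))$. Divide the images under $z\ell+\varepsilon z'\ell'$ of the vectors of the smaller basis by $\varepsilon$, and let $\varepsilon$ tend to $0$. This shows that for general $\varepsilon$ the map $z\ell+\varepsilon z'\ell'$ has rank at least $\dim(zT+z'U)$ on $H^0(E^+(L))$. Therefore
\begin{equation}\label{eq:drop}
h^0(E(L))-h^0(E_{\chi-1}(L))\ \geq\ \dim(zT+z'U)-\dim T .
\end{equation}
If $H^0(E(L))\neq0$, then $U\neq0$, and $z'U\not\subset zS_b$ for general $z$. This proves i).

We turn to ii). We first claim that the sections of $E(L)$ generate a subsheaf of rank two. If not, they all lie in a saturated line bundle $\Lc\subset E(L)$, and the general map $\lambda$ does not vanish on $\Lc|_C$. Since $E''(-C)\subset E$, every section of $E''(L-C)$ is a section of $\Lc$. As $\ell'$ does not vanish on $\Lc|_C$, we get
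$$h^0(E''(L-C))=h^0(\Lc(-2C))<h^0(\Lc(-C))=h^0(E(L-C)).$$
This contradicts the minimality of $E$, and the claim follows.

The sections of $E(L)$ thus generate $E(L)|_C$ outside a finite set, and they have no common zero on $C$. As $\lambda$ is general, the linear system $U$ has no base point. Put $V=p_*E(L)$. If $b=0$, then $V$ is generically generated by its sections and $H^1(V)=0$, contrary to the hypothesis. So $b\geq1$.

Suppose that the right-hand side of \eqref{eq:drop} is at most $1$ for every basis $z,z'$. Since $z'U\not\subset zS_b$, this forces $(zT+z'U)\cap zS_b=zT$. Consequently, if $zh\in U$, then $z'h\in T$ for every $z'$ not proportional to $z$, and so $S_1h\subset T$. A general $u\in U$ is a product of $b$ distinct linear forms $z_i$, and the forms $u/z_i$ span $S_{b-1}$. We conclude that $T=S_b$.

On the other hand, write $C=C_t$. Since $H^1(V)\neq0$, the connecting map
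$$\partial:H^0(E(L+C)|_C)=V(t)|_t\longrightarrow H^1(V)$$
is not zero. Its source is $S_b\otimes\CC^2$. The subspace corresponding to $E^+/E$ is $S_b\otimes\ker\lambda$, and $T$ is the kernel of $\partial$ on this subspace. For general $\lambda$ we therefore have $T\neq S_b$. This contradiction proves ii).
\end{proof}

\begin{prop}\label{prop:erosion}
Assume that some $E\in\Pc_{\chi_0}$ satisfies
$$\chi_0\geq h^1(E)+\tfrac32N-2 .$$
Then $\Pc_0$ is not empty and its general member is acyclic.
\end{prop}

\begin{proof}
For $0\leq\chi\leq\chi_0$ and an effective divisor $Z$, possibly zero, put
$$x_Z(\chi)=h^0(E_\chi(-Z))-\chi,\qquad\Phi(\chi)=\max\{x_Z(\chi)+Z\cdot C\ :\ x_Z(\chi)>0\},$$
with $\max\emptyset=-\infty$. If $x_Z(\chi)>0$, then $Z\cdot C\leq a$ and $x_Z(\chi)\leq x_0(\chi)=h^1(E_\chi)$. Hence $\Phi(\chi_0)\leq h^1(E)+a$. We claim that
\begin{equation}\label{eq:potential}
\Phi(\chi-1)\leq\Phi(\chi)-1\qquad\text{for }\chi\geq N .
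\end{equation}

Let $Z$ be such that $x_Z(\chi-1)>0$. Lemma \ref{lem:drop}, i) gives $x_Z(\chi)\geq x_Z(\chi-1)>0$. Suppose first that all the sections of $E_\chi(-Z)$ vanish on a horizontal curve $Z_1$. Then $x_{Z+Z_1}(\chi)=x_Z(\chi)$ and $Z_1\cdot C\geq1$, so $x_Z(\chi-1)+Z\cdot C\leq\Phi(\chi)-1$.

Otherwise we apply Lemma \ref{lem:drop}, ii) with $L=-Z$. Its first hypothesis holds because
$$h^0(E_\chi(-Z))>\chi\geq N\geq h^0(E_\chi(-Z)|_C).$$
The second holds because $h^0(p_*E_\chi(-Z))>\chi\geq\chi(p_*E_\chi(-Z))$ by Lemma \ref{lem:fixed}. We obtain $x_Z(\chi-1)\leq x_Z(\chi)-1$, and \eqref{eq:potential} follows.

Now set $\chi_1=\chi_0-h^1(E)-a$, so that $\chi_1\geq N-1$. By \eqref{eq:potential} we have $\Phi(\chi_1)\leq0$. Finite values of $\Phi$ are positive, so $\Phi(\chi_1)=-\infty$ and $h^0(E_{\chi_1})=\chi_1$. Applying Lemma \ref{lem:drop}, i) a further $\chi_1$ times gives $h^0(E_0)=0$. As $h^2(E_0)=\chi(E_0)=0$, the bundle $E_0$ is acyclic.
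\end{proof}

\section{A logarithmic bound on the cohomology}\label{sec:log}

Our goal is now to construct a bundle that satisfies the hypothesis of Proposition \ref{prop:erosion}. We consider an explicit family of subsheaves of $A\oplus A$, for a suitable line bundle $A$. The nefness of $H$ bounds the part of their direct images that lies in a \emph{fixed} subspace of the generic fiber. A combinatorial argument then shows that fixed subspaces account for all the cohomology after a twist of size $\log_2N$.

\subsection{A consequence of Bogomolov's inequality}
We allow a sheaf $\Fc$ to be twisted formally by a $\QQ$-divisor $L$, and we denote the result by $\Fc\langle L\rangle$. This multiplies the Chern characters of $\Fc$ and of its subquotients by $e^L$. It affects neither slope semistability nor the discriminant.

Let $\omega$ be a nonzero nef $\QQ$-class. We write $\Fc\preceq_\omega0$ if every subsheaf of $\Fc$ has $\omega$-degree at most $0$, and $\Fc\succeq_\omega0$ if every quotient has $\omega$-degree at least $0$. If $\Fc$ is torsion-free and $\Fc_1$ is a saturated subsheaf of maximal $\omega$-degree, then $\Fc_1\succeq_\omega0$ and $\Fc/\Fc_1\preceq_\omega0$.

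We use Bogomolov's theorem in the following form \cite[Theorem 7.3.3]{HL}: a torsion-free sheaf of rank $\rho$ that is slope semistable for some nonzero nef class satisfies $2\rho\,\ch_2\leq c_1^2$.

\begin{lem}\label{lem:bog}
The following properties hold for torsion-free $\QQ$-twisted sheaves:
\begin{itemize}
\item[i)] If $\Fc\preceq_{\omega_1}0$ and $\Fc\succeq_{\omega_2}0$ for nonzero nef classes $\omega_1,\omega_2$, then $\ch_2(\Fc)\leq0$.
\item[ii)] Let $\Gc\to\Lc$ be a map to a twisted line bundle of class $L=H/2$, with kernel $\Kc$. If $\Gc\succeq_C0$ and $\Kc\preceq_C0$, then $2\,\ch_2(\Gc)\leq L^2$.
\end{itemize}
\end{lem}

\begin{proof}
We prove i) by induction on the rank. Choose $\omega$ on the segment $[\omega_1,\omega_2]$ with $c_1(\Fc)\cdot\omega=0$. Then $c_1(\Fc)^2\leq0$ by the Hodge index theorem, which settles the case where $\Fc$ is $\omega$-semistable. Otherwise, a saturated subsheaf $\Fc_1$ of maximal $\omega$-degree is nonzero and has smaller rank. It satisfies the hypothesis for the pair $(\omega_1,\omega)$, and $\Fc/\Fc_1$ satisfies it for $(\omega,\omega_2)$. Since $\ch_2$ is additive, i) follows.

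For ii), let $\Kc_1\subset\Kc$ be a saturated subsheaf of maximal $L$-degree. Then $\Kc_1\preceq_C0$ and $\Kc_1\succeq_L0$, so $\ch_2(\Kc_1)\leq0$. The sheaf $\Gc'=\Gc/\Kc_1$ is torsion-free. Its subsheaves have $L$-degree at most $L^2$, because $\Kc/\Kc_1\preceq_L0$.

Let $\Gc_1$ be the part of positive slope in the Harder--Narasimhan filtration of $\Gc'$ for $L$. Its factors have degrees $\delta_i>0$ with $\sum\delta_i\leq L^2$. Bogomolov's inequality and the Hodge index theorem give
$$2\,\ch_2(\Gc_1)\leq\sum\delta_i^2/L^2\leq L^2 .$$
Finally $\Gc'/\Gc_1\preceq_L0$ and $\Gc'/\Gc_1\succeq_C0$, so $\ch_2(\Gc'/\Gc_1)\leq0$ by i).
\end{proof}

\subsection{An explicit family}
Let $e_1,\dots,e_r$ be the total transforms of the exceptional curves. Call the index $i$ even or odd according to the parity of $H\cdot e_i$, and write $r=r_{\mathrm{ev}}+r_{\mathrm{odd}}$.

We choose signs so that the divisor
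$$\Delta=\sum_{i\ \mathrm{even}}\pm e_i$$
is effective and its part $\Delta_t$ over each point $t$ satisfies $\Delta_t\leq C_t$. This is done one blow-up at a time. Suppose that the new exceptional curve has multiplicity $\mu\geq1$ in its fiber. Its coefficient in the pull-back of the divisor constructed so far lies in $[0,\mu]$, and one of the two signs keeps it in this interval.

Let $\Sigma$ be the set of points $t$ with $\Delta_t\neq0$. We have $p_*\Oc(\Delta)=\Oc$ and $p_*\Oc(-\Delta)=\Oc(-\Sigma)$. Moreover $\chi(\Oc(\Delta))+\chi(\Oc(-\Delta))=2+\Delta^2=2-r_{\mathrm{ev}}$. Therefore
\begin{equation}\label{eq:lengths}
\length R^1p_*\Oc(\Delta)+\length R^1p_*\Oc(-\Delta)=r_{\mathrm{ev}}-|\Sigma|\leq\tau .
\end{equation}

The class $K+H+\Delta$ has even degree on $C$ and on each $e_i$, so it is congruent to $0$ or $C$ modulo $2$. We can thus choose an integer $c\geq0$ and a divisor $A$ such that
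$$2A=K+H+\Delta+cC,\qquad\tau\leq\gamma:=c-\tfrac14r_{\mathrm{odd}}\leq\tau+\tfrac74 .$$
Note that $A\cdot C=a$. We also write $A$ for the line bundle $\Oc(A)$.

Let $Y$ be the product of the following $|\Sigma|+c$ irreducible varieties. For each $t\in\Sigma$, take the projective line of linear forms on $\CC^2$. For $j=1,\dots,c$, take the variety of pairs formed by a smooth fiber $C_{t_j}$ and a surjection $\Oc_{C_{t_j}}^2\to\Oc_{C_{t_j}}(1)$. For $y\in Y$ with distinct $t_j$, these data define the bundle
$$E(y)=\ker\Bigl(A\otimes\CC^2\longrightarrow\bigoplus_{t\in\Sigma}A|_{\Delta_t}\ \oplus\ \bigoplus_{j=1}^c A\otimes\Oc_{C_{t_j}}(1)\Bigr).$$
It has determinant $K+H$ and satisfies $4c_2-c_1^2=r_{\mathrm{ev}}+4c$. By \eqref{eq:RR},
\begin{equation}\label{eq:chi0}
E(y)\in\Pc_{\chi_0},\qquad\text{where}\quad\chi_0=\tfrac14H^2-\gamma .
\end{equation}

Let $\KK$ be the function field of $\PP^1$, let $X_\eta\simeq\PP^1_\KK$ be the generic fiber of $p$, and put $\VV=H^0(X_\eta,A)$. The bundles $V(y)=p_*E(y)$ all have the same generic fiber $\VV\otimes\CC^2$, of dimension $N$ over $\KK$. For a $\KK$-subspace $U\subset\VV$, let $V_U(y)\subset V(y)$ be the subbundle with generic fiber $U\otimes\CC^2$.

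\begin{prop}\label{prop:constant}
Assume that $H^2\geq7$, and fix $U\subset\VV$. For general $y$ we have
$$\chi(V_U(y))\leq\chi_0+\tau .$$
\end{prop}

\begin{proof}
The right-hand side is nonnegative, so we may assume that $U\neq0$. On $X_\eta$, the kernel of $U\otimes\Oc\to A$ is a sum of line bundles of negative degree. Let $G_\eta$ be the quotient of $U\otimes\Oc$ by the summands of degree $-1$ of this kernel, and let $\beta\geq1$ be its rank. It is a globally generated bundle with $H^0(G_\eta)=U$. The kernel of $G_\eta\to A$ has summands of degree at most $-2$, so $H^0(G_\eta(1))\to H^0(A(1))$ is injective.

Set $\Uc_0=U\cap p_*A$ and $\Uc_1=U\cap p_*A(-\Delta)$. Let $G$ be the torsion-free sheaf on $X$ generated by $p^*\Uc_0$ and $p^*\Uc_1(\Delta)$ in the space of rational sections of $G_\eta$. It maps to $A$, and
$$p_*G=\Uc_0,\qquad p_*G(-\Delta)=\Uc_1 .$$
It does not depend on $y$, so the fibers $C_{t_j}$ are general with respect to $G$.

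Consider $G'=E(y)\otimes A^{-1}\otimes G$. Over a neighborhood of any point other than the $t_j$, it is isomorphic to $G\oplus G(-\Delta)$. Near $t_j$, it is the kernel of a surjection $G^2\to G|_{C_{t_j}}(1)$. This map is surjective on direct images, because $G|_{C_{t_j}}$ is globally generated. Moreover $H^0(G|_{C_{t_j}}(1))$ injects into $H^0(A|_{C_{t_j}}(1))$. We deduce that
$$p_*G'=V_U(y),\qquad\length R^1p_*G'=\length R^1p_*G+\length R^1p_*G(-\Delta).$$

To bound these lengths, fix $t\in\PP^1$. Choose $\beta$ general local sections of $\Uc_0$ and $\beta$ general local sections of $\Uc_1$ at $t$. At the generic point of a component of $C_t$, every submodule of $G$ is free of rank at most $\beta$. So the resulting map $\Oc^\beta\oplus\Oc(\Delta)^\beta\to G$ is onto at these generic points. It therefore induces a surjection on $R^1p_*$ at $t$, and so does its twist by $-\Delta$. Since $R^1p_*\Oc=0$, \eqref{eq:lengths} gives $\length R^1p_*G'\leq\beta\tau$.

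Finally, put $\Gc=G\langle H/2-A\rangle$. The divisor $H/2-A$ has degree $1$ on $C$, so Lemma \ref{lem:bog}, ii) applies to the twist of the map $G\to A$. Together with \eqref{eq:RR} and \eqref{eq:chi0} it yields
$$\chi(G')=2\,\ch_2(\Gc)-\beta\gamma\leq\tfrac14H^2-\beta\gamma .$$
As $\beta\geq1$ and $\gamma\geq\tau$, we conclude that
$$\chi(V_U(y))\leq\tfrac14H^2-\beta(\gamma-\tau)\leq\tfrac14H^2-(\gamma-\tau)=\chi_0+\tau .\qedhere$$
\end{proof}

\subsection{Subspaces that depend on many parameters}
Let $Y=Y_1\times\dots\times Y_s$ be a product of irreducible varieties. Let $W(y)$ be a family of subspaces of $\KK^N$, indexed by a dense open set $Y^\circ\subset Y$. We assume that the family is algebraic: locally on $Y^\circ$, the space $W(y)$ has a basis whose entries are polynomials in an affine coordinate of $\PP^1$, with coefficients that are regular functions of $y$. Set
$$W_\infty=\sum_{y\in Y^\circ}W(y).$$
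Inclusion of $W(y)$ in a given subspace is a closed condition on $y$. Hence $W_\infty$ does not change if we shrink $Y^\circ$, and it is the sum of $N$ general members of the family.

The next lemma is the source of the logarithm. Its bound does not depend on the number $s$ of factors.

\begin{lem}\label{lem:cube}
For general $y$, the space $W_\infty$ is spanned by the $W(y')$ such that $y'$ differs from $y$ in at most $k=\lfloor\log_2N\rfloor$ coordinates.
\end{lem}

\begin{proof}
Choose general points $y_i^0,\dots,y_i^N$ in each $Y_i$. They define a grid $\Omega\subset Y^\circ$, which we identify with $\{0,\dots,N\}^s$ and equip with the Hamming distance. The spaces $W(v)$, $v\in\Omega$, span $W_\infty$. For each subset $Q\subset\Omega$, the dimension of $\sum_{v\in Q}W(v)$ takes its generic value. It is therefore unchanged when the indices $0,\dots,N$ are permuted in any one factor.

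Let $y=(0,\dots,0)$, and let $B$ be the sum of the $W(v)$ with $v\in\Omega$ at distance at most $k$ from $y$. Suppose that $B\neq W_\infty$. Choose $y'\in\Omega$ with $W(y')\not\subset B$ at minimal distance $l$ from $y$; then $l>k$. Let $Q\subset\Omega$ be the cube with $2^l$ vertices in which $y$ and $y'$ are opposite. By minimality, $W(v)\subset B$ for all the vertices $v\neq y'$. Hence
$$W(y')\not\subset\sum_{v\in Q\setminus\{y'\}}W(v).$$
Transpositions in the factors act transitively on $Q$, so the same holds with any vertex in place of $y'$. Adding the spaces $W(v)$, $v\in Q$, one at a time thus raises the dimension at each step. This gives $2^l\leq N$, a contradiction.
\end{proof}

\begin{prop}\label{prop:bound}
Assume that $H^2\geq7$. For general $y$ we have
$$h^1(E(y))\leq(k-1)N+\tau .$$
\end{prop}

\begin{proof}
Put $M(y)=V(y)^\vee$. Let $W(y)\subset\VV^\vee\otimes(\CC^2)^\vee$ be the $\KK$-span of $H^0(M(y)(-k-1))$. Over a dense open set of $Y$ this is an algebraic family. The construction is equivariant for the action of $\mathrm{GL}_2(\CC)$ on $\CC^2$, so $W_\infty$ is invariant under this group. Therefore $W_\infty$ is the annihilator of $U\otimes\CC^2$ for some $\KK$-subspace $U\subset\VV$, which does not depend on $y$.

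Suppose that $y'$ differs from $y$ in at most $k$ coordinates. The condition that one coordinate of $y'$ imposes on a section of $A\otimes\CC^2$ is satisfied as soon as the section vanishes on the corresponding fiber. This is where we use $\Delta_t\leq C_t$. So there is an effective divisor $\Theta$ of degree $k$ on $\PP^1$ such that $V(y)(-\Theta)\subset V(y')$, that is,
$$M(y')\subset M(y)(\Theta).$$
It follows that $W(y')$ is spanned over $\KK$ by global sections of $M(y)(-1)$.

Let $y$ be general, and let $M_\infty=(V(y)/V_U(y))^\vee$ be the subbundle of $M(y)$ with generic fiber $W_\infty$. By Lemma \ref{lem:cube} and the previous paragraph, $M_\infty(-1)$ is generically generated by its sections. Hence $H^1(M_\infty(-2))=0$. All the sections of $M(y)(-k-1)$ lie in $W_\infty$, and $k\geq1$. Using Serre duality on $\PP^1$ and Proposition \ref{prop:constant}, we get
\begin{align*}
h^1\bigl(V(y)(k-1)\bigr)&=h^0\bigl(M_\infty(-k-1)\bigr)\leq h^0\bigl(M_\infty(-2)\bigr)=\chi\bigl(M_\infty(-2)\bigr)\\
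&=\chi(V_U(y))-\chi(V(y))\leq\chi_0+\tau-\chi(V(y)).
\end{align*}
As $V(y)$ has rank $N$, we have $h^1(V(y))\leq h^1(V(y)(k-1))+(k-1)N$. Therefore
$$h^0(E(y))=\chi(V(y))+h^1(V(y))\leq\chi_0+\tau+(k-1)N .$$
Since $h^2(E(y))=0$, this is the claimed inequality.
\end{proof}

\section{Pfaffian formulas}\label{sec:formula}

We can now combine the two previous sections.

\begin{thm}\label{thm:acyclic}
Let $X$ be a blow-up of a Hirzebruch surface, and let $H$ be a nef divisor of even degree $N\geq2$ on the fibers. If
$$H^2\geq\bigl(4\lfloor\log_2N\rfloor+2\bigr)N+8\tau-1,$$
then $\Pc_0$ is not empty and its general member is acyclic.
\end{thm}

\begin{proof}
The hypothesis implies $H^2\geq7$. For general $y$, \eqref{eq:chi0} and Proposition \ref{prop:bound} give
$$\chi_0\geq\tfrac14H^2-\tau-\tfrac74\geq(k-1)N+\tau+\tfrac32N-2\geq h^1(E(y))+\tfrac32N-2 .$$
We conclude by Proposition \ref{prop:erosion}.
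\end{proof}

On a blow-up of the plane we can choose the ruling, and this removes the parity condition.

\begin{cor}\label{cor:plane}
Let $X$ be a blow-up of $\PP^2$ with $\tau$ infinitely near centers. Let $H$ be a divisor on $X$, of degree $D$ on the pull-back of a line, such that $|H|$ has no fixed curve and maps $X$ onto a surface. Assume that
$$H^2\geq4D\log_2D+2D+8\tau .$$
Then $X$, or its blow-up at a general point, carries an acyclic rank two bundle whose determinant is the sum of the canonical class and of the pull-back of $H$.
\end{cor}

\begin{proof}
Let $X'$ be the blow-up of $X$ at a general point $o$, with exceptional curve $e$. The lines through $o$ define a ruling of $X'$. No fiber contains two distinct proper centers, so the invariant $\tau$ of this ruling is the number of infinitely near centers. If $D$ is even, we apply Theorem \ref{thm:acyclic} to $H$ on $X'$, with $N=D$.

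Suppose that $D$ is odd. The hypothesis excludes $D=1$. The members of $|H|$ through $o$ have no common curve, so $H-e$ is nef. It has degree $N=D-1$ on the fibers and self-intersection $H^2-1$. By Theorem \ref{thm:acyclic}, a general member $E$ of the corresponding stack $\Pc_0$ is acyclic. Its determinant $K_{X'}+H-e$ is the pull-back of $K_X+H$.

Since $e\cdot C=1$, \eqref{eq:prior} shows that $H^1(\End E)\to H^1(\End E|_e)$ is onto. As $E$ is general, $E|_e$ is therefore rigid of degree $0$, hence trivial. So $E$ is the pull-back of a bundle on $X$, which is acyclic and has determinant $K_X+H$.
\end{proof}

We return to the map $\phi$ of Section \ref{sec:intro}, now only assumed to be generically finite. Let $X\to X_0$ be the sequence of blow-ups that defines $\tau$, and let $m_i$ be the multiplicity of the linear system at the $i$-th center. On $X$, the map $\phi$ is given by sections of a divisor $H$ with a finite l.c.i.\ base scheme. We set
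$$d^*=H^2=D^2-\sum m_i^2\quad\text{if }X_0=\PP^2,\qquad d^*=H^2=2mn-\sum m_i^2\quad\text{if }X_0=\PP^1\times\PP^1 .$$
At every stage of the process the linear system has no fixed curve, so its self-intersection is at least $d\deg(\phi)$. This shows that the process stops and that $d^*\geq d\deg(\phi)$. The l.c.i.\ base points do not contribute to the sums above.

\begin{thm}\label{thm:main}
If $d^*\geq4D\log_2D+2D+8\tau$, then $F^{\deg(\phi)}$ is the Pfaffian of a skew-symmetric matrix of linear forms of size $2d\deg(\phi)$.
\end{thm}

\begin{proof}
If $X_0=\PP^2$, combine Corollary \ref{cor:plane} and Proposition \ref{prop:pf}. If $X_0=\PP^1\times\PP^1$, first blow up a general point of $X$. The result is a blow-up of $\PP^2$ with the same number $\tau$ of infinitely near centers. The lines of this plane correspond to the curves of bidegree $(1,1)$ through the new point, so $H$ has degree $m+n=D$ on them. The same two results then apply.
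\end{proof}

\noindent{\it Proof of Theorem \ref{thm:intro1}.} This is the case $\deg(\phi)=1$ of Theorem \ref{thm:main}, since $d^*\geq d$.\qed

\medskip

\noindent{\it Proof of Theorem \ref{thm:intro2}.} Apply Proposition \ref{prop:pf} to the bundle given by Corollary \ref{cor:plane} and to the map defined by $|H|$. We get an Ulrich sheaf of rank two on $X$, which is locally free because $X$ is smooth. Its determinant agrees with $K_X+3H$ outside at most one point, hence everywhere.\qed

\medskip

We close by relating these results to the earlier ones.

\medskip

\paragraph{\it Moving planes}
Assume that $\phi$ is generically injective. The cokernel $\Fc$ of the matrix $\MM$ of Theorem \ref{thm:intro1} has rank two on $\Sr$. Trivialize it over the function field of $X_0$ and clear denominators. Its $2d$ generators then become the columns of a $2\times2d$ matrix $\mathfrak{B}$ of forms on $X_0$, of rank two, such that
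$$\mathfrak{B}\cdot\MM(f_0,f_1,f_2,f_3)=0 .$$
Every column of $\mathfrak{B}\cdot\MM$ is thus a pair of moving planes that follow $\phi$. In this sense $\MM$ is a matrix of moving planes in which the monomial basis used in \cite{CGZ00,BC} is replaced by a basis of vectors with two components.

\medskip

\paragraph{\it Tensor product surfaces}
Take $m=n=1000$, so that $d\leq2\cdot10^6$. If all the base points are ordinary or l.c.i., Theorem \ref{thm:intro1} applies as soon as $d\geq 92\,000$. For $m=n$ tending to infinity, the proportion of degrees left out is $O(\log m/m)$. By contrast, the hypotheses of \cite{AHW05} require l.c.i.\ base points and imply $d\geq mn$ (see \cite[Section 5]{BC}).

\begin{ex}\label{ex:ci}
Let $X$ be the blow-up of $\PP^2$ at the $10^4$ intersection points of two general curves of degree $100$. It is a surface of bidegree $(100,1)$ in $\PP^2\times\PP^1$. Let $H$ be the restriction of the very ample class $\Oc(20,4)$. Then $\tau=0$ and
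$$D=420,\qquad H^2=16\,400,\qquad H\cdot K_X=38\,740,\qquad\chi(\Oc_X(H))=-11\,169 .$$
In particular $h^1(X,H)>10^4$, so the theorem of \cite{Cas17} does not apply. Since $4D\log_2D+2D<15\,500$, Theorem \ref{thm:intro2} provides a special Ulrich bundle of rank two on $(X,H)$.

Four general sections of $H$ define a birational parameterization of a surface $\Sr\subset\PP^3$ of degree $16\,400$, with $10^4$ base points of multiplicity four. At each of them the base ideal needs four generators, so it is not even an almost complete intersection. By Theorem \ref{thm:intro1}, the equation of $\Sr$ is the Pfaffian of a matrix of linear forms of size $32\,800$.
\end{ex}

\end{document}
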